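\documentclass[reqno,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Regular orbits in the defining characteristic]{Regular orbits of quasisimple groups \\ in the defining characteristic}
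\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite quasisimple group and let $V$ be a faithful irreducible $\F_pS$-module. In 1992, Hall, Liebeck and Seitz showed that, finitely many pairs aside, $S$ has a regular orbit on $V$ unless $V$ is a deleted permutation module or $S$ is of Lie type in characteristic $p$. We settle the defining characteristic case, for all Lie types and again up to finitely many exceptions. The modules without a regular orbit are those no larger than the order of magnitude of $S$, certain twisted tensor squares for ${\rm SL}_m(q)$, and a $16$-dimensional module for ${\rm SL}_4(3^f)$. We also prove that, outside an explicit list of modules, almost every vector lies in a regular orbit of the full normaliser of $S$ in ${\rm GL}(V)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $H \leqs \GL(V)$ be an irreducible group on a finite vector space of characteristic $p$. An orbit of $H$ on $V$ is \emph{regular} if its vectors have trivial stabiliser, so such an orbit exists precisely when the primitive affine group $V{:}H$ has a base of size at most two. Regular orbits were a main ingredient in the solution of the $k(GV)$-problem. They are also the tool with which Burness and Lee \cite{BL} finished the classification of extremely primitive groups. In these applications, the central case is the one where $H$ normalises an irreducible quasisimple group $S$.

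Hall, Liebeck and Seitz \cite[Theorem 6]{HLS} proved that if $S$ has no regular orbit then, with finitely many exceptions, either $S={\rm Alt}_m$ with $p \leqs m$ and $V$ is the fully deleted permutation module, or $S$ is of Lie type in characteristic $p$. Explicit results are now available for coprime actions \cite{Goo,KP}, for alternating and sporadic groups \cite{FOS,FMOW}, and in cross characteristic \cite{L1}. Much less is known in the defining characteristic. Lee \cite{L2} treats the groups with $S/Z(S)={\rm L}_m(q)$, leaving some modules undecided, and further modules over $\F_2$ are handled individually in \cite{BL}. For simple algebraic groups, Guralnick and Lawther \cite{GL} have found all the generic stabilisers on irreducible modules. We know of no general result for the other finite groups of Lie type, and the purpose of this paper is to supply one.

Let $G$ be a simply connected simple algebraic group over $k=\bar{\F}_p$, and let $\sigma$ be a Steinberg endomorphism of level $q$. Thus $|G^\sigma|$ is roughly $q^{\dim G}$, and $q$ is irrational for the Suzuki and Ree groups. Let $S$ be a quasisimple quotient of $G^\sigma$ and let $V$ be a faithful irreducible $\F_pS$-module. Set
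\[
K={\rm End}_S(V)=\F_r,\quad n=\dim_KV,\quad \bar V=V\otimes_Kk,\quad N=N_{\GL(V)}(S)\leqs \Gamma{\rm L}_n(r).
\]
We call $V$ \emph{small} if $|V|\leqs q^{\dim G}$. The small modules can be read off from \cite[Tables 1.2, 1.3]{GL} and Lemma \ref{l:tensor}. If $G$ is classical then $W$ denotes its natural module and $m=\dim W$. Modules are listed up to twisting by automorphisms of $G^\sigma$, and the fundamental weights $\om_i$ are labelled as in \cite{GL}.

\begin{table}[h]
\[
\begin{array}{rllll}\hline
 & S \text{ is an image of} & \bar V & r & \text{Conditions}\\ \hline
1 & \Omega^{\pm}_m(q) & L(2\om_1) & q & p\geqs 3,\ m\geqs 5;\ \text{or } p\geqs 5,\ m=3\\
2 & \SU_m(q) & S^2W & q^2 & p\geqs 3,\ m\geqs 3\\
3 & \Omega^{\pm}_m(q) & W\otimes W^{(r)} & q^{1/2} & m\geqs 3,\ m \text{ even if } p=2\\
4 & \SL_3(q) & W\otimes W^{(r)}\otimes W^{(r^2)} & q^{1/3} & \\
5 & \SL_m(q) & W\otimes W^{(p^i)},\ W\otimes W^{*(p^i)} & q & q=p^f,\ 0<i<f\\
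6 & \SL_2(q),\ \SL_3(q) & S^3W & q & p\geqs 5\\
7 & \SL_4(q) & L(\om_1+\om_2) & q & p=3\\
8 & \SL_8(q),\ \SU_8(q) & \Lambda^4W & q & \\
9 & \SL_9(q) & \Lambda^3W & q & \\
10 & \Sp_8(q) & L(\om_4) & q & p\geqs 3\\
11 & {\rm Spin}^+_{16}(q) & L(\om_8) & q & \\
12 & \Sp_4(q) & L(\om_1+\om_2) & q & p=5\\
 & \Sp_8(q) & L(\om_3) & q & p=3\\ \hline
\end{array}
\]
\caption{The borderline modules. In rows 1 and 3 the sign is omitted for odd $m$. For $m=3$, row 1 is the $5$-dimensional module. For $m=4$, row 3 refers to $\Omega_4^-(r^2)={\rm L}_2(r^4)$.}\label{tab}
\end{table}

\begin{theorem}\label{t:generic}
Let $(S,V)$ range over the pairs that are neither small nor in Table \ref{tab}. Then the proportion of vectors in $V$ with trivial stabiliser in $N$ tends to $1$ as $|S|\to\infty$. In particular, for all but finitely many of these pairs, every group $H$ with $S\leqs H\leqs N$ has a regular orbit on $V$.
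\end{theorem}

For the quasisimple group itself we decide every case.

\begin{theorem}\label{t:main}
With finitely many exceptions, $S$ has no regular orbit on $V$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $V$ is small.
\item[(ii)] $(S,V)$ is in row $5$ of Table \ref{tab} and, writing $q_0=p^{\gcd(i,f)}$, either
\begin{itemize}
\item[(a)] $m\geqs 4$; or
\item[(b)] $m=3$, and $q_0\geqs 3$ or $\bar V=W\otimes W^{*(p^i)}$; or
\item[(c)] $m=2$ and $q_0\geqs 4$.
\end{itemize}
\item[(iii)] $S=\SL_4(3^f)$ and $\bar V$ is the $16$-dimensional module $L(\om_1+\om_2)$.
\end{itemize}
\end{theorem}

For $p \leqs m$, the group ${\rm Alt}_m$ has a regular orbit on the fully deleted permutation module only when $p=m-1$ (see \cite{FOS}). We can therefore complete the theorem of Hall, Liebeck and Seitz.

\begin{corollary}
Let $S$ be any finite quasisimple group and let $V$ be a faithful irreducible $\F_pS$-module. With finitely many exceptions, $S$ has no regular orbit on $V$ if and only if either $(S,V)$ is as in Theorem \ref{t:main}(i)--(iii), or $S={\rm Alt}_m$, $V$ is the fully deleted permutation module, $p\leqs m$ and $p\ne m-1$.
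\end{corollary}

As in \cite{HLS}, we do not identify the finitely many exceptions. For a module in Table \ref{tab}, the answer can depend on the group $H$ between $S$ and $N$ (see Remark \ref{r:dep}), and we do not determine this dependence. When $S/Z(S)={\rm L}_m(q)$, our results overlap with those of \cite{L2}, where there are no unspecified exceptions and the quasisimple case is treated for $r=q$. We give independent proofs. The regular orbits that we find in row 5 for $(m,q_0)=(3,2)$ are not recorded in the arXiv versions of \cite{GL} and \cite{L2}.

The proof of Theorem \ref{t:generic} takes \cite{GL} as input for restricted modules of bounded dimension. Tensor products need a different treatment, because they may be defined over subfields and they involve unbounded Frobenius twists. We handle them uniformly, by comparing eigenspaces on a tensor product with class dimensions on its factors. For Theorem \ref{t:main}, the issue is whether a finite stabiliser in $G$ has nontrivial rational points. We resolve this by explicit constructions and by twisting with Lang's theorem. Our use of gradings of exceptional Lie algebras goes back to Vinberg and follows \cite{GL}. No computer calculations are needed beyond the published tables in \cite{Lub}.

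\section{Preliminaries}\label{s:prel}

Write $S_0=S/Z(S)$, let $\ell$ be the rank of $G$, and let $G_{\rm ad}$ be its adjoint group. The image of $G$ on a module $U$ is denoted by $G_U$. If $p=2$, we regard type $B_\ell$ as $C_\ell$.

Let $\psi$ be the standard $p$-power Frobenius map of $G$, except that for $(G,p)=(C_2,2)$, $(F_4,2)$ and $(G_2,3)$ we take the special isogeny whose square is this map. Then $\sigma=\tau\psi^f$ for a possibly trivial graph automorphism $\tau$. By \cite{St}, we have $\bar V=\bigotimes_{i=0}^{f-1}L(\mu_i)^{\psi^i}$ for unique restricted weights $\mu_i$, which are supported on the short simple roots in the three special cases. So $\bar V$ is a tensor product of Frobenius twists of nontrivial restricted modules $U_1,\ldots,U_j$. Set $d_i=\dim U_i$, and define $e$ by $r=q^e$. Then $V$ is small if and only if $en\leqs\dim G$.

Extend $(\mu_i)$ to all $i\in\mathbb Z$ by requiring $L(\mu_{i+f})^{\psi^f}\cong L(\mu_i)$ as $G^\sigma$-modules. Twisting $\bar V$ by $\psi$ shifts this sequence. Since $K$ is the minimal field of definition of $\bar V$, the number $ef$ is the least period of the sequence (the least even period in the special cases). This has the following consequences.
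\begin{itemize}
\item The number $ej$ is a positive integer, namely the number of nonzero terms in a period.
\item If $ej=1$, then $\bar V$ is a twist of $U\otimes U^{(r)}\otimes\cdots\otimes U^{(r^{j-1})}$, where $U$ is $\tau$-stable.
\item If $j=1$, we may assume $\bar V=L(\mu)$ is restricted. Then $e$ is the size of the $\tau$-orbit of $\mu$, except that $e=2$ for the Suzuki and Ree groups.
\item An element of $N$ is $K$-linear if and only if it fixes the isomorphism class of $\bar V$.
\end{itemize}

\begin{thm}[{\cite[Section 1.1, Tables 1.1--1.3]{GL}}]\label{t:GL}
Let $U$ be a nontrivial restricted irreducible $G$-module. On a dense open subset of $U$, the stabilisers in $G_U$ are conjugate to a fixed subgroup, the \emph{generic stabiliser}. The same holds for $G_{\rm ad}$ on $\PP(U)$.

If $\dim U>\dim G$, then both generic stabilisers are finite. Moreover, they are trivial and $\dim U\geqs\dim G+2$, unless $(G,U)$ occurs in row $1$ or rows $6$--$12$ of Table \ref{tab}.

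The generic stabiliser on $U$ is ${\rm Alt}_5$ in row $7$ and is trivial in row $12$. For odd $p$ it is $2^6$, $2^6$ and $2^8$ in rows $8$, $10$ and $11$, respectively. It is $2^3$ in row $8$ for $p=2$, and $3^2$ in row $9$ for $p=3$.
\end{thm}

We use three standard counting facts.
\begin{itemize}
\item[(C1)] A dense constructible subset of $k^n$ of bounded complexity contains all but a proportion $O(1/r)$ of the vectors in any $\F_r$-form of $k^n$. Indeed, a nonzero polynomial of bounded degree vanishes on its complement.
\item[(C2)] If $G$ has bounded rank, then a constructible set $X\subseteq\Aut(G)$ of bounded complexity has $O(q^{\dim X})$ points fixed by $\sigma$ (see \cite[Theorem 4.2]{LP}).
\item[(C3)] Let $C$ be a connected group with a Frobenius map $\sigma$ of integral level $q$. Then
\[
|C^\sigma|\geqs q^{\dim C}(1-1/q)^{{\rm rank}\,C}\geqs(q-1)^{\dim C},
\]
and $C^\sigma$ has a nontrivial unipotent element unless $C$ is a torus. Every maximal torus of $\SU_m(2)$ has order at least $3^{m/2-1}$.
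\end{itemize}
A restricted module of bounded dimension has a bounded highest weight, so its matrix coefficients have degree bounded independently of $p$. By quantifier elimination, every set to which we apply (C1) or (C2) therefore has bounded complexity.

For $x\in\PGL(U)$, let $\nu_U(x)$ be the codimension of the largest eigenspace of $x$, and let $\delta_U(x)$ be the dimension of its conjugacy class. If an irreducible group lies in the subgroup generated by $a$ conjugates of $x$, then $\nu_U(x)\geqs\dim U/a$. So the generation bounds of Guralnick and Saxl \cite[Sections 3--5]{GS}, applied over a large finite field, give
\begin{equation}\label{e:GS}
\nu_U(x)\geqs \dim U/a(G)
\end{equation}
for every nontrivial restricted irreducible $U$ and every $1\ne x\in\Aut(G)$ fixing its isomorphism class. Here $a(G)=3,4,6$ for $A_1,A_2,A_3$, respectively; $a(G)=m+1$ in type $C$; $a(G)=m$ for the other classical groups; and $a(G)=\ell+4$ for the exceptional groups.

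Now suppose that $G$ is simply laced, $U$ is minuscule, and $1 \neq x\in G_{\rm ad}$. Then
\begin{equation}\label{e:min}
\nu_U(x)\geqs |\{\text{weights }\lambda\text{ of }U:\langle\lambda,\alpha^\vee\rangle=1\}|
\end{equation}
for any root $\alpha$. To see this, we may assume $x$ has prime order. If $x$ is semisimple, choose $\alpha$ with $\alpha(x)\ne1$. If $x$ is unipotent, then the closure of its class contains a root element.

\begin{lem}\label{l:eig}
Let $x\in\PGL(U)$, and set $d=\dim U$, $\nu=\nu_U(x)$ and $\delta=\delta_U(x)$.
\begin{itemize}
\item[(i)] We have $\delta\geqs d\nu$, and $\delta\geqs 2s(d-s)$ whenever $0\leqs s\leqs\min\{\nu,d/2\}$.
\item[(ii)] If $U=M_1\otimes M_2\otimes M_3$ and $x=x_1\otimes x_2\otimes x_3$, then $\nu\geqs\dim M_3\cdot\sqrt{\delta_{M_1}(x_1)\delta_{M_2}(x_2)}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a_1,a_2,\ldots$ be the parts of the duals of the Jordan partitions of $x$, taken over all eigenvalues. Then $\sum a_i=d$, $\max a_i=d-\nu$ and $\delta=d^2-\sum a_i^2$, which gives (i).

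For (ii), by filtering $M_3$ we may assume $\dim M_3=1$. Let $(a_i)$ and $(b_i)$ be the above sequences for $x_1$ and $x_2$, and write $\delta_i=\delta_{M_i}(x_i)$. An eigenspace of $x$ is a space of homomorphisms between two $k[t]$-modules. Its dimension is $\sum a_ib_i$, after reordering the sequences and padding them with zeros. Two applications of the Cauchy--Schwarz inequality give
\[
\sum a_ib_i+\sqrt{\delta_1\delta_2}\leqs\Big(\sum a_i^2+\delta_1\Big)^{1/2}\Big(\sum b_i^2+\delta_2\Big)^{1/2}=d. \qedhere
\]
\end{proof}

Let $\mathcal Y\subseteq\Aut(G)$ consist of the nontrivial semisimple elements of $G_{\rm ad}$, the unipotent elements of order $p$, and the graph automorphisms of prime order. Let $Y_\delta(U)$ be the set of $x\in\mathcal Y$ that fix the isomorphism class of $U$ and satisfy $\delta_U(x)=\delta$.

\begin{lem}\label{l:strata}
Let $U$ be a nontrivial restricted irreducible module of dimension $d$, and suppose $Y=Y_\delta(U)$ is nonempty.
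\begin{itemize}
\item[(i)] In all cases, $\dim Y\leqs(1+1/d)\delta$.
\item[(ii)] If $G_U=\Sp(U)$ and $d\geqs4$, then $\dim Y<\delta$.
\item[(iii)] If $G_U=\SO(U)$, then $\dim Y\leqs\delta/2$.
\item[(iv)] If $G_U$ is none of $\SL(U)$, $\Sp(U)$ and $\SO(U)$, then $\dim Y<\delta/2$.
\end{itemize}
In cases (ii) and (iii), we also have $\dim x^G\leqs(\delta+d)/2$ for all $x\in Y$.
\end{lem}

\begin{proof}
The elements of $\PGL(U)$ with $z+1$ distinct eigenvalues and a given Jordan pattern form a set of dimension at most $\delta+z$. Since $z\leqs\nu\leqs\delta/d$, this proves (i).

Suppose $G_U$ is $\Sp(U)$ or $\SO(U)$. Let $x \in G_U$ be semisimple, with $z$ pairs of eigenvalues $\lambda^{\pm1}\ne\pm1$ of multiplicities $b_1,\ldots,b_z$, and put $b=\sum b_i\geqs z$. Then $\dim x^G=\delta/2\pm b$, with the plus sign in the symplectic case. The elements with this pattern form a set of dimension at most $\dim x^G+z$. In the symplectic case with $d\geqs4$, we have $b+z<2\nu\leqs\delta/2$. The other elements of $\mathcal Y$ form finitely many classes. For these, the usual centraliser formulae give $\dim x^G\leqs\delta/2$ in the orthogonal case, and $\dim x^G\leqs\delta/2+\min\{\nu,d/2\}$ in the symplectic case. This proves (ii), (iii) and the final assertion.

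By Lemma \ref{l:eig}(i), part (iv) holds if there is an $s\leqs d/2$ such that $\nu_U\geqs s$ on $Y$ and $s(d-s)>\dim G$. If $d>\frac12\dim G+2$, then \eqref{e:GS} allows us to take $s=2$. By \cite[Tables 1.2, 1.3]{GL}, the remaining pairs $(G,d)$ are
\begin{gather*}
\big(A_{m-1},\tbinom m2\big)\ (m\geqs6),\quad (D_5,16),\quad (D_6,32),\quad (E_6,27),\quad (E_7,56),\quad (B_4,16),\\
(F_4,25),\quad (F_4,26),\quad (A_2,6),\quad (A_4,10),\quad (G_2,7),\quad (B_3,8),\quad (G_2,6),
\end{gather*}
where $B_\ell$ is read as $C_\ell$ if $p=2$. In the first five cases, \eqref{e:min} gives $s=m-2,4,8,6,12$, respectively, and these values suffice. For $B_4$ we take $s=4$, using the embedding in $D_5$. For $F_4$ we take $s=4$ by \eqref{e:GS}.

For $(A_2,6)$ we have $\delta\geqs16$. Moreover, $\dim Y\leqs7$ unless $Y$ is dense, in which case $\delta=30$.

For $(A_4,10)$ we have $\delta\geqs42$ by \eqref{e:min}. The unipotent elements and the elements with $\nu_W\leqs2$ form a set of dimension $20$. A semisimple element with $\nu_W\geqs3$ has no eigenspace of dimension greater than $5$ on $\Lambda^2W$, so $\delta\geqs50>2\dim G$.

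For $(G_2,7)$ and $(B_3,8)$, the group $G_U$ is a proper subgroup of $\SO(U)$. Suppose $\dim Y\geqs\delta/2$. By (iii), the image of $G$ then contains a dense subset of a top-dimensional component of the corresponding set for $\SO(U)$. This component is invariant under conjugation, so $G_U$ contains a noncentral normal subgroup of $\SO(U)$, a contradiction.

Finally, for $(G_2,6)$ we have $p=2$, and the weights are the short roots. For the two classes of involutions, $(\dim x^G,\delta)=(6,16)$ or $(8,18)$. Semisimple elements with centraliser of type $A_2$, $A_1T_1$ or $T_2$ form sets of dimension $6$, $11$ or $14$, and they satisfy $\delta=18$, $\delta\geqs24$ or $\delta=30$, respectively.
\end{proof}

\section{Proof of Theorem \ref{t:generic}}\label{s:generic}

The group $\bar N=N/K^\times$ embeds in $\Aut(S_0)$ and acts on the projective space $\PP(V)$ over $K$. A nonzero vector has trivial stabiliser in $N$ whenever its span has trivial stabiliser in $\bar N$. We divide the elements of prime order in $\bar N$ into three kinds:
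\begin{itemize}
\item[(a)] inner-diagonal automorphisms;
\item[(b)] graph automorphisms acting $K$-linearly;
\item[(c)] all other elements.
\end{itemize}
Let $P_a$, $P_b$ and $P_c$ be the proportions of points of $\PP(V)$ fixed by some element of the given kind. We must show that all three tend to $0$ along any sequence of pairs as in the theorem. We may pass to subsequences freely.

Let $\fpr(x)$ be the proportion of points fixed by $x$. If $x$ is $K$-linear and $\nu=\nu_{\bar V}(x)$, then summing over the eigenspaces gives
\begin{equation}\label{e:lin}
\fpr(x)\leqs nr^{-\nu}\quad\text{and}\quad\fpr(x)\leqs2r^{-\min\{\nu,n/2\}}.
\end{equation}
Suppose $x$ has prime order $t$ and is not $K$-linear. By Hilbert's Theorem 90, its fixed points, if any, form a subgeometry over the subfield of index $t$ in $K$. Hence
\begin{equation}\label{e:semi}
\fpr(x)\leqs2r^{-(1-1/t)(n-1)}.
\end{equation}

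\begin{lem}\label{l:outer}
Let $\kappa$ be the least of the following numbers:
\begin{itemize}
\item $e(n-1)-\dim G$;
\item $e(n-1)-\dim G-\ell$, if $\bar N$ contains a graph automorphism of kind (c);
\item $e(n-n^{1/t})-\dim G$, for each prime $t$ such that $\bar N$ contains a $K$-linear field or graph-field automorphism of order $t$.
\end{itemize}
If $\kappa>0$, then $P_c=O(nfq^{-\kappa/2})$, with an absolute implied constant. Moreover, for $t$ as in the third item, the factors $U_i$ fall into sets of $t$ modules of equal dimension.
\end{lem}

\begin{proof}
Let $x$ be a $K$-linear field or graph-field automorphism of prime order $t$. Then $(\mu_i)$ is invariant under a shift of order $t$ modulo $f$, combined with a diagram symmetry. This gives the last assertion. It also gives a decomposition $\bar V=V_1\otimes\cdots\otimes V_t$ whose factors are permuted cyclically by $x$. Since $x$ has order $t$, it acts in suitable bases as a scalar multiple of the cyclic shift. Therefore $\nu_{\bar V}(x)=(1-1/t)(n-n^{1/t})$.

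There are at most $6f$ cosets of the inner-diagonal group in $\Aut(S_0)$. Each contains $O(q^{(1-1/t)\dim G})$ field or graph-field automorphisms of prime order $t$, by \cite[Proposition 4.9.1]{GLS}. There are $O(q^{(1-1/t)(\dim G+\ell)})$ graph automorphisms of order $t$, by \cite[Proposition 1.3]{LLS}. Now apply \eqref{e:lin} and \eqref{e:semi}.
\end{proof}

\begin{prop}\label{p:large}
Theorem \ref{t:generic} is true along any sequence with $n\to\infty$.
\end{prop}

\begin{proof}
Let $x\in\bar N$ have prime order. The conjugates of the commutators $[x,g]$, for $g\in S_0$, form a normal subset of $S_0$ of size at least $|x^{S_0}|$. By \cite[Theorem 1.1]{LSh}, every element of $S_0$ is a product of $O(\log|S_0|/\log|x^{S_0}|)$ elements of this subset. Since $S_0$ is $2$-generated, it lies in a subgroup generated by $O(\log|S_0|/\log|x^{S_0}|)$ conjugates of $x$. So \eqref{e:lin} and \eqref{e:semi} give an absolute constant $c>0$ such that
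\[
\fpr(x)\leqs2|x^{S_0}|^{-c\theta},\qquad\text{where }\theta=\log|V|/\log|S_0|.
\]
If $\ell$ is bounded, then $\log|x^{S_0}|/\log|S_0|$ is bounded away from $0$. Also $\theta\to\infty$, because $en\geqs n/\log_2n$. Summing over $x$ gives the result.

Now assume $\ell\to\infty$. If $\theta$ exceeds a suitable absolute constant, then $\fpr(x)\leqs|x^{\bar N}|^{-2}$. By \cite[Proposition 2.2]{Bur}, we have $\sum|x^{\bar N}|^{-1/3}<1$, where the sum is over the classes of elements of prime order. The result follows, because the smallest class size tends to infinity.

So we may assume $en=O(m^2)$. Since $en\geqs m^j/j$, we have $j\leqs2$ for large $m$. By \cite[Theorem 5.1]{Lub}, one of the following holds:
\begin{equation}\label{e:list}
\begin{array}{l}
j=1\text{ and the highest weight is }\om_1,\ \om_2,\ 2\om_1\text{ or (in type $A$) }\om_1+\om_\ell;\\
j=2\text{ and both factors are twists of $W$ or $W^*$.}
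\end{array}
\end{equation}
The only such modules that are neither small nor in Table \ref{tab} have $j=2$, with $S$ symplectic or orthogonal and $e=1$, or $S$ unitary and $e=2$. In these cases $\kappa\geqs m^2/3$ for large $m$, so $P_c\to0$.

An element $x$ of kind (a) or (b) is a projective similarity of the natural module $\F_r^m$. Put $s=\nu_W(x)$ and $\delta=\delta_W(x)$. Then $\fpr(x)\leqs m^2r^{-\delta}$ by Lemma \ref{l:eig}(ii).

If $s\leqs m/4$, then $x$ lifts to an isometry $g$ such that $g-1$ has image $R$ of dimension $s$ and kernel $R^\perp$. There are at most $4r^{s(m-s)}r^{s^2}$ such elements, and $\delta\geqs3sm/2$. Their total contribution is at most $\sum_{s\geqs1}4m^2r^{-sm/2}$, which tends to $0$.

If $s>m/4$, then $\delta>m^2/4$. By (C3), the class of $x$ in the projective similarity group has size at most $2^{\ell+1}q^{\dim x^G}$. This is at most $2^{\ell+1}r^{(\delta+m)/2}$, by Lemma \ref{l:strata} (in the unitary case, $\dim x^G=\delta$). There are $q^{O(m)}$ classes, by \cite{LPy}. So these elements contribute at most $r^{O(m)-m^2/8}$.
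\end{proof}

From now on, we may assume that the type of $G$, the numbers $j$, $e$ and $d_i$, and the highest weights of the $U_i$ are all fixed, while $q\to\infty$. As $f\leqs2\log_2q$, we have $P_c\to0$ whenever $\kappa>0$. The next lemma holds for all $q$.

\begin{lem}\label{l:tensor}
Suppose $j\geqs2$. Then one of the following holds:
\begin{itemize}
\item[(i)] $(S,V)$ is in row $3$, $4$ or $5$ of Table \ref{tab}.
\item[(ii)] $V$ is small, and either $G^\sigma=\SL_m(r^2)$ or $\Sp_m(r^2)$ with $\bar V=W\otimes W^{(r)}$, or $G^\sigma=\SL_2(r^3)$ with $n=8$.
\item[(iii)] Every nonempty set $X=Y_{\delta_1}(U_1)\cap Y_{\delta_2}(U_2)$ satisfies
\begin{equation}\label{e:key}
\frac{en}{d_1d_2}\sqrt{\delta_1\delta_2}>\dim X.
\end{equation}
Moreover $\kappa>0$, so $V$ is not small.
\end{itemize}
\end{lem}

\begin{proof}
We first establish \eqref{e:key} outside (i) and (ii). Put $d=\min d_i$.

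Suppose $j\geqs3$. By Lemma \ref{l:strata}(i), it suffices to have $ed^{j-2}>1+1/d$. Recall that $e\geqs1/j$, and note that $1/e$ is an integer if $G=\SL_2$. So this inequality fails only if $ej=1$ and $(j,d)=(3,2)$, $(3,3)$ or $(4,2)$. These cases are in (ii), row 4 and row 3, respectively, unless $d=3$ and $G_{U_1}=\SO_3$. In that case \eqref{e:key} follows from Lemma \ref{l:strata}(iii).

Suppose $j=2$ and $e=1/2$. Then $U_1=U_2$, and Lemma \ref{l:strata}(iv) applies unless we are in (ii) or row 3.

Suppose $j=2$ and $e\geqs1$. If neither $G_{U_i}$ is $\SL(U_i)$, then $\dim X<\min\{\delta_1,\delta_2\}$. If exactly one is, then $(\dim X)^2\leqs\frac32\cdot\frac12\delta_1\delta_2$. If both are, then either $S$ is linear and we are in row 5, or $S$ is unitary, $e=2$ and Lemma \ref{l:strata}(i) suffices.

It remains to prove that $\kappa>0$. Take $X$ to be dense in $G_{\rm ad}$. Since $\delta_i\leqs d_i(d_i-1)$, we get
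\[
e(n-n/D)>\dim G,\qquad\text{where }D=\max\{d_1,d_2\}.
\]
Thus $e(n-1)>\dim G$. For $t$ as in Lemma \ref{l:outer}, we have $D\leqs n^{1/t}\leqs n^{1-1/t}$, so $e(n-n^{1/t})>\dim G$.

Finally, assume $G$ has graph automorphisms. In type $A$, the cases above all have $en\geqs\frac43m^2$. Indeed, a restricted module other than $W$ and $W^*$ has dimension at least $2m$, apart from $\Lambda^2W$ for $m=4$. Hence $e(n-1)\geqs\frac43(m^2-1)>m^2+m-2=\dim G+\ell$. In type $D$ we have $e(n-1)>m^2/2=\dim G+\ell$, and for $E_6$ we have $e(n-1)>84$.
\end{proof}

\begin{prop}
Theorem \ref{t:generic} is true when $j\geqs2$.
\end{prop}

\begin{proof}
We are in case (iii) of Lemma \ref{l:tensor}, so $P_c\to0$. An element of kind (a) or (b) fixes each $\mu_i$, so it lies in one of boundedly many sets $X$ as in \eqref{e:key}. Frobenius twists do not change Jordan patterns. So by (C2), Lemma \ref{l:eig}(ii) and \eqref{e:lin}, the elements in $X$ contribute $O(q^{-\varepsilon})$, where $\varepsilon>0$ is the difference between the two sides of \eqref{e:key}.
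\end{proof}

For restricted modules, we need a bound for graph automorphisms, which are not covered by Theorem \ref{t:GL}. As in \cite{L2}, we count the weights that they move.

\begin{lem}\label{l:graph}
Let $U=L(\mu)$ be restricted, with $\dim U>\dim G$, and assume $(G,U)$ is not in row $1$ or $8$ of Table \ref{tab}. If $x$ is a graph automorphism of prime order fixing $\mu$, then $\nu_U(x)>\dim x^G$.
\end{lem}

\begin{proof}
For $E_6$ we have $\dim x^G\leqs42$, and $\dim U>420$ by \cite{Lub}. For a triality automorphism, $\dim x^G\leqs20$ and $\dim U>160$. In both cases we apply \eqref{e:GS}.

Otherwise $x$ is an involution, and we may assume it normalises the standard torus. Then $2\nu_U(x)$ is at least the number of weights of $U$ moved by $x$. By Premet's theorem \cite{Pre}, every dominant weight below $\mu$ is a weight of $U$. We use the standard coordinates for weights.

In type $D_\ell$, we may assume $x$ changes the signs of $s$ coordinates, where $s\leqs\ell$ is odd. Then $\dim x^G=s(2\ell-s)$. The coordinates of $\mu$ are integers, the last is zero, and their sum is at least $3$. So $\mu$ dominates $(1,1,1,0,\ldots)$, $(2,1,1,0,\ldots)$ or $(1,1,1,1,0,\ldots)$. Hence $U$ has a weight with exactly $i$ nonzero coordinates, where $i\in\{3,4\}$ and $i<\ell$. At least $2^i\big(\binom\ell i-\binom{\ell-s}i\big)$ weights in its orbit are moved. This exceeds $2\dim x^G$ by
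\[
\sum_{h=\ell-s}^{\ell-1}\Big(2^i\tbinom h{i-1}-4h-2\Big).
\]
For $h=0,1,2,\ldots$, the summands are $-2,-6,-2,10,30,\ldots$ if $i=3$, and $-2,-6,-10,2,46,\ldots$ if $i=4$. So the sum is positive.

In type $A_{m-1}$, we may assume $x$ acts on weights as $-1$, or as $-w$ with $w=(1\,2)(3\,4)\cdots$ and $m$ even. Accordingly, $2\dim x^G=m^2+m-2$ or $m^2-m-2$. Write $\mu=(a_1,\ldots,a_m)$ with $a_i=-a_{m+1-i}$.

Suppose the $a_i$ are integers. Then the roots are weights of $U$, and $m^2-m$ or $m^2-2m$ of them are moved. So we need more than $2m-2$ or $m-2$ further moved weights, respectively. For $m=3$, the orbit of $\mu$ provides six. For $m\geqs4$, the orbit of $\om_2+\om_{m-2}$ has size $\binom m2\binom{m-2}2$, and at most $\binom m2-\frac m2$ of its weights are fixed by $-w$. This suffices for $m\geqs5$ and gives equality for $m=4$. In the latter case $\mu\ne2\om_2$, and the orbit of $\mu$ contains another moved weight.

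Suppose the $a_i$ are not integers. In the orbit of $\om_{m/2}$, the number of moved weights is $\binom m{m/2}$ or $\binom m{m/2}-2^{m/2}$. This suffices for $m\geqs10$ and gives equality for $m=8$, where we again use the orbit of $\mu\ne\om_4$. For $m=4$ and $6$, the weight $\mu$ dominates $\om_1+\om_{m/2}+\om_{m-1}$. The orbit of this weight has size $24$ and $180$, respectively, with $8$ and $24$ weights fixed by $-w$. This is enough.
\end{proof}

\begin{prop}
Theorem \ref{t:generic} is true when $j=1$.
\end{prop}

\begin{proof}
Write $\bar V=L(\mu)$. First assume $e=1$, so $n>\dim G$. By Theorem \ref{t:GL}, the generic stabiliser on $\PP(\bar V)$ is trivial and $n\geqs\dim G+2$. Thus $P_a\to0$ by (C1). Every graph automorphism in $\bar N$ fixes $\mu$, so it is $K$-linear and $\kappa>0$. Finally, $P_b\to0$ by Lemma \ref{l:graph} and (C2).

Now assume $e\geqs2$, so there are no elements of kind (b). As $V$ is not small and not in row 2, \cite[Tables 1.2, 1.3]{GL} show that either $n>\dim G$, or
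\[
(G,\mu)=(A_6,\om_3),\ (A_7,\om_3)\text{ or }(D_7,\om_7).
\]
In every case $e(n-1)>\dim G+\ell$, so $P_c\to0$. For the Suzuki and Ree groups, the generic stabiliser on $\PP(\bar V)$ is trivial and we conclude as before.

In the other cases, $V$ is an $\F_q$-form of $\bigoplus_{i<e}L(\tau^i\mu)$. An element of kind (a) that fixes $Kv$ fixes the span of each component of $v$. By (C1), it suffices to show that a generic point of $\PP(\bar V)\times\PP(L(\tau\mu))$ has trivial stabiliser in $G_{\rm ad}$.

If $n>\dim G$, this is clear, since the generic stabiliser on the first factor is finite. For $(A_7,\om_3)$, that stabiliser has dimension $8$ by \cite[Table 1.2]{GL}. Each of its nontrivial elements has a fixed locus of codimension at least $15$ on the second factor, by \eqref{e:min}, and the claim follows.

For $A_6$ and $D_7$, we view $\bar V\oplus\bar V^*$ as the restriction to a Levi subgroup $L$ of the module $\Lambda^4W$ for $A_7$, or of a half-spin module for $D_8$. We take $L$ inside the adjoint group. The generic stabiliser $A$ of the larger group on $\PP(\bar V\oplus\bar V^*)$ is finite, so a generic conjugate of $A$ meets $L$ trivially. Hence a generic point has trivial stabiliser in $L$. The torus $Z(L)^\circ$ acts on $\bar V$ and $\bar V^*$ by distinct characters. So an element of $L/Z(L)$ fixing $\langle v\rangle$ and $\langle v'\rangle$ has a preimage fixing $\langle v+v'\rangle$, and the claim follows.
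\end{proof}

This proves Theorem \ref{t:generic}.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

By Theorem \ref{t:generic}, we only need to consider the small modules and the rows of Table \ref{tab}. Whenever the rank is bounded, we may assume $q$ is large.

\begin{prop}
With finitely many exceptions, $S$ has no regular orbit on a small module.
\end{prop}

\begin{proof}
First assume $\ell$ is bounded. Then $|S|\geqs cq^{\dim G}$ for a constant $c>0$, and $en$ takes finitely many values. So $|V|<|S|$ for large $q$, unless $en=\dim G$. By Lemma \ref{l:tensor} and \cite[Tables 1.2, 1.3]{GL}, equality occurs only for the Lie algebra of $G$ and for the minimal modules of ${}^2G_2$ and ${}^2F_4$. In each of these cases, $G$ preserves a nonzero quadratic form on $\bar V$. So every orbit has size at most $2r^{n-1}<|S|$.

Now let $\ell$ be large, so $\bar V$ is as in \eqref{e:list}. Unless the highest weight is the highest root, we have $|V|\leqs q^{\dim G-\ell}<|S|$. In the remaining case, the generic stabiliser contains a maximal torus (see \cite[Table 1.2]{GL}). So for every $v\in V$, the group $C=(G_v)^\circ$ has dimension at least $\ell$. By (C3), $C^\sigma$ contains a noncentral element, except possibly when $q=2$, $S$ is not unitary and $C$ is a maximal torus. In that case $Z(G^\sigma)=1$, and $C^\sigma=1$ only if $C$ is split. Then $N_{G^\sigma}(C)$ is the Weyl group, and it acts on the at most $2^\ell$ vectors of $V$ fixed by $C$. Its order exceeds $2^\ell$, so $S_v\ne1$.
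\end{proof}

\begin{prop}\label{p:forms}
In rows $1$--$3$, the group $S$ has a regular orbit, except possibly for $\Omega_4^-(4)$ in row $3$.
\end{prop}

\begin{proof}
In row 1, $V$ is the space of self-adjoint operators of trace zero on the natural module, modulo scalars if $p$ divides $m$. Identify the natural module with $\F_{q^m}$, with the form $\Tr(cxy)$. Both discriminants arise as $c$ varies.

Choose $\theta\in\F_{q^m}$ of trace zero such that $\theta^{q^i}-\theta\notin\F_q$ for all proper divisors $i$ of $m$. This is possible for $m\geqs5$, since each $i$ excludes at most $q^{i+1}$ elements. For $m=3$, any nonzero element of trace zero will do. Then $\theta$ generates $\F_{q^m}$, and it is not conjugate to $\theta+a$ for any $a\in\F_q^\times$. An isometry $g$ fixing the vector given by multiplication by $\theta$ therefore commutes with $\theta$. So $g\in\F_{q^m}$ and $g^2=1$. Hence $g=\pm1$, which acts trivially on $V$.

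In row 2, $V$ is the space of symmetric forms on a Hermitian space over $\F_{u^2}$, where $u=q$. In row 3, it is the space of Hermitian forms on an orthogonal space over $\F_{u^2}$, where $u=r$. So in both cases we need a suitable pair of forms.

Suppose $p$ is odd. Let $E=\F_{u^m}\otimes_{\F_u}\F_{u^2}$, with conjugation acting on the second factor. Consider the forms $\Tr(x\bar y)$ and $\Tr(cxy)$, where $c\bar c$ generates $\F_{u^m}$. We may take $c\bar c$ to be a square or a nonsquare, so the second form can have either discriminant. A common isometry $g$ commutes with $y\mapsto\overline{cy}$, and hence with its square $c\bar c$. So $g\in E$ and $g^2=g\bar g=1$. Thus $g\in\F_{u^m}$ and $g=\pm1$.

Finally, consider row 3 with $p=2$ and $m=2l$. Let $L=\F_{r^{l-1}}\times\F_r$, and choose a unit $\theta$ generating $L$ as an $\F_r$-algebra. This is possible unless $l=r=2$. On $L^2$, take the quadratic form $Q_0(x)=\Tr(x_1x_2)$ with polarisation $B$, and extend both to $L^2\otimes\F_{r^2}$. Fix $\xi\in\F_{r^2}\setminus\F_r$ and $w=(1,(0,a))\in L^2$, where $a\in\F_r$. Set
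\[
Q(x)=Q_0(x)+\xi B(w,x)^2,\qquad h(x,y)=B(\theta x,\bar y).
\]
The form $h$ is Hermitian. The Arf invariant of $Q$ is $\xi a$, so both types of quadratic form arise.

A common isometry $g$ commutes with $x\mapsto\theta\bar x$, hence with $\theta^2$, hence with $L$ and with conjugation. So $g\in\SL_2(L)$, and $g$ preserves $Q_0$ and $w$. It follows that $g$ preserves the $L$-valued form $x_1x_2$. On the first summand, $g$ is an element of ${\rm O}_2^+(r^{l-1})$ fixing a nonzero singular vector, so it is trivial. On the second summand, it is trivial or a reflection. If $g\in\Omega^\pm_m(r^2)$, it follows that $g=1$.
\end{proof}

\begin{rem}\label{r:dep}
In row 1 with $m$ even and $S$ of minus type, $N$ has no regular orbit, although $S$ does. To see this, let $X$ be a self-adjoint operator. The natural module is an orthogonal sum of cyclic primary $\F_q[X]$-modules. If there are several summands, then a nonscalar involutory isometry commutes with $X$. Otherwise the module is $\F_q[t]/(g^a)$ with $g$ irreducible. Here $a$ is odd, since there is no totally isotropic subspace of dimension $m/2$. So $\F_q[X]$ contains $\F_{q^2}$, and hence a nonscalar element whose square lies in $\F_q$. This element is a similarity commuting with $X$.
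\end{rem}

\begin{prop}
In row $5$, the group $S$ has a regular orbit if and only if either $m=2$ and $q_0\leqs3$, or $m=3$, $q_0=2$ and $\bar V=W\otimes W^{(p^i)}$.
\end{prop}

\begin{proof}
Put $u=p^i$. Then $\SL_m(q)$ acts on $V={\rm M}_m(q)$ by $X\mapsto gX\phi(g)^{-1}$, where $\phi(g)=g^{(u)}$ (Case L) or $\phi(g)=(g^{(u)})^{-T}$ (Case U). We view $X$ as a semilinear map in Case L and as a sesquilinear form in Case U. For $m=2$ the two modules coincide, and we use Case L.

A nonzero $X$ is regular if and only if its stabiliser consists of scalars. Since $r=q$, fewer than $q-1$ scalars fix $X$. So by (C3), we may assume the stabiliser of $X$ in $G$ is finite. We will use Rowley's theorem \cite{Row}, which states that every automorphism of a finite insoluble group has a nontrivial fixed point.

\smallskip
\noindent\emph{Case 1. $X$ is singular.} The $G$-orbit of $X$ is dense in the irreducible hypersurface $\det=0$. So $X$ has rank $m-1$ and satisfies every invariant generic condition.

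In Case L, it follows that $\F_q^m={\rm im}\,X\oplus\ker X$. If $m\geqs3$, then Rowley's theorem for $\SL_{m-1}(q)$ gives a nonscalar element $\diag(g,1)$ fixing $X$. If $m=2$, the stabiliser of any such $X$ is $\{\diag(t,t^{-1}):t\in\F_{q_0}^\times\}$. This consists of scalars precisely when $q_0\leqs3$.

In Case U, the left and right radicals $\langle y\rangle$ and $\langle y'\rangle$ satisfy $X(y',y)\ne0$. So $\F_q^m=W_1\perp\langle y,y'\rangle$, with $W_1$ nondegenerate. The stabiliser of any such form consists of the elements $\diag(g,t,t^{-u})$, where $g$ is an isometry of $W_1$ and $\det g=t^{u-1}$. If $m\geqs4$, then Rowley's theorem gives a nonscalar element with $t=1$. If $m=3$, the stabiliser is
\[
\{\diag(t^{u-1},t,t^{-u}):t\in\F_q^\times,\ t^{u^2-1}=1\}.
\]
If $q_0\geqs3$, we get a nonscalar element by taking $1\ne t\in\F_{q_0}^\times$. If $q_0=2$, then $t^3=1$, and $t\ne1$ forces $f$ to be even and $i$ to be odd. So all these elements are scalar.

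\smallskip
\noindent\emph{Case 2. $X$ is invertible.} We may assume that the parameters are not those in the statement. The stabiliser is the group of common fixed points of the commuting maps $\sigma$ and $\gamma:g\mapsto X\phi(g)X^{-1}$. Let $Z_0$ be its group of scalars. If $Z_0=1$, then Rowley's theorem shows that $X$ is not regular, so assume $Z_0\ne1$.

By the Euclidean algorithm, the group $\langle\sigma,\gamma\rangle$ of abstract automorphisms of $G$ is generated by a Frobenius map $\gamma_0$ of level $q_0$ and an algebraic automorphism $y$. So the stabiliser contains $C^{\gamma_0}$, where $C=C_G(y)^\circ$. If $y$ is inner, then $\dim C\geqs m-1$ and $|Z_0|\leqs m$. If $y$ is outer, then $m\geqs3$, $\dim C\geqs\lfloor m/2\rfloor$ and $|Z_0|\leqs\gcd(2,m)$. For $q_0\geqs3$, it follows from (C3) that $|C^{\gamma_0}|>|Z_0|$.

Suppose $q_0=2$. Then $G^{\gamma_0}=\SU_m(2)$, $|Z_0|=3$, $y$ is inner and we are in Case U. Thus $3$ divides $m$, so $m\geqs6$. Either $C$ is a maximal torus or it is not a torus, and (C3) provides a nonscalar element in both cases.
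\end{proof}

\begin{prop}
For large $q$, the group $S$ has a regular orbit in rows $4$, $6$ and $12$, but not in row $7$.
\end{prop}

\begin{proof}
In row 12 we apply Theorem \ref{t:GL} and (C1). In row 6, the cubic forms $x^2y$ and $y^2z-x^3$ are fixed only by scalars in $\SL_2(k)$ and $\SL_3(k)$, respectively.

\smallskip
\noindent\emph{Row 4.} Here $S={\rm L}_3(q)$. View $v\in\bar V$ as a $3\times3$ matrix of linear forms. Smooth plane cubics have determinantal representations, so $\det v$ defines a smooth cubic for generic $v$. By (C1), $S_v$ has bounded order for almost all $v\in V$. So we need only consider elements $x$ in boundedly many $G_{\rm ad}$-classes.

If $x$ is not regular in $G_{\rm ad}$, then $\dim x^G=4$, and $W$ is the sum of a cyclic $\langle x\rangle$-module of dimension $2$ and a line. An eigenspace of $x$ on $\bar V$ then has dimension at most $9+5$. So these elements fix a proportion $O(q^4r^{-13})=O(1/r)$ of $V$.

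If $x$ is regular, then $\dim x^G=6$ and its eigenspaces on $\bar V$ have dimension at most $9$. Equality requires the minimal polynomial of $x$ on $W\otimes W^{(r)}$ to have degree at most $3$. This happens only if $x$ has order $3$, with eigenvalues proportional to the cube roots of unity, or with a single Jordan block if $p=3$. The classes with strict inequality again contribute $O(1/r)$. The exceptional class contains at most $(1+o(1))r^{18}$ elements of $S$, and $x$ and $x^{-1}$ fix the same vectors. So it contributes at most $\frac12+o(1)$, and regular vectors exist.

\smallskip
\noindent\emph{Row 7.} Here $\bar V$ is the space of cubic forms in four variables, modulo cubes. By (C3), we need only consider vectors with finite stabiliser in $G$. By Theorem \ref{t:GL}, $\GL_4(k)$ has a dense orbit, and its points have stabiliser ${\rm Alt}_5$ in $G$. Every automorphism of ${\rm Alt}_5$ has a nontrivial fixed point, so this orbit contains no regular vector for $S$.

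Any other $G$-orbit of dimension $15$ is dense in a component of the complement of the dense orbit. This component is defined by an irreducible homogeneous $G$-invariant. There is at most one such invariant up to scalars, since $\GL_4(k)$ has no nonconstant rational invariants. So there is at most one such orbit.

Consider $v=x_1x_2x_4+x_3^2(x_1+x_2)$. Its partial derivatives vanish simultaneously at exactly three points, namely the coordinate points of the plane $x_3=0$. So an element fixing $v$ scales $x_3$ and acts monomially modulo $x_3$. Comparing the terms linear in $x_3$, we see that it is monomial. Thus the stabiliser in $\GL_4(k)$ is generated by the transposition of $x_1$ and $x_2$, together with the matrices $\diag(t^{-2},t^{-2},t,t^4)$. Its intersection with $G$ has order $2$. Hence $v$ lies in the remaining orbit, and every vector of $V$ in this orbit is fixed by an involution in $S$.
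\end{proof}

\begin{lem}\label{l:twist}
In rows $8$--$11$, let $A$ be the generic stabiliser of $G_{\bar V}$ on $\bar V$, and let $M\leqs\Aut(A)$ be induced by its normaliser. Suppose that $M$ is self-normalising in $\Aut(A)$ and contains a fixed-point-free automorphism. Then $S$ has a regular orbit for large $q$.
\end{lem}

\begin{proof}
Let $F$ be the Frobenius map defined by the $K$-form $V$, so $S\leqs G_{\bar V}^F$. By (C1), we may take $A$ to be the stabiliser of a vector in $V$. Then $F$ acts on $A$ and normalises $M$, so it acts as an element of $M$. Choose $g$ normalising $A$ such that $a\mapsto gF(a)g^{-1}$ is fixed-point-free. By Lang's theorem, we can write $g=h^{-1}F(h)$. Then $A'=hAh^{-1}$ is $F$-stable and $(A')^F=1$.

The fixed space of $A'$ is $F$-stable, and its generic vectors have stabiliser exactly $A'$. By (C1), one of these vectors lies in $V$, and it is regular for $S$.
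\end{proof}

\begin{prop}
For large $q$, the group $S$ has a regular orbit in rows $8$--$11$.
\end{prop}

\begin{proof}
We distinguish four cases.

\smallskip
\noindent\emph{Case 1. Rows $8$, $10$ and $11$, with $p$ odd.} Let $\mathbf H$ be the adjoint group of type $E_7$, $E_6$ or $E_8$, respectively, and let $\theta$ be its Chevalley involution. Then $G_{\bar V}=(\mathbf H^\theta)^\circ$, and $\bar V$ is the $(-1)$-eigenspace of $\theta$ on the simple Lie algebra of this type. It is spanned by the Cartan subalgebra $\mathfrak t$ and the vectors $e_\alpha+e_{-\alpha}$.

We have $[t,e_\alpha-e_{-\alpha}]=\alpha(t)(e_\alpha+e_{-\alpha})$ for $t\in\mathfrak t$, so $G_{\bar V}\mathfrak t$ is dense in $\bar V$. Each standard reflection representative $n_\alpha$ lies in the image of a subgroup $\SO_2$, and hence in $G_{\bar V}$. The elements $n_\alpha^2$ generate a group of order $2^6$, $2^6$ or $2^8$, which fixes $\mathfrak t$ pointwise. By Theorem \ref{t:GL}, this group is the generic stabiliser $A$.

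The Weyl group induces $\Sp_6(2)$, ${\rm O}_6^-(2)$ or ${\rm O}_8^+(2)$ on $A$, and each of these contains a fixed-point-free element. By \cite{McL}, every overgroup of these groups in $\GL(A)$ is a full orthogonal, symplectic or linear group, and is therefore self-normalising. So Lemma \ref{l:twist} applies.

\smallskip
\noindent\emph{Case 2. Row $8$ with $p=2$, and row $9$ with $p=3$.} Index a basis of $W$ by $E=\F_2^3$ or $\F_3^2$, and let $E$ act on $W$ by translations. Then $\bar V$ has a basis indexed by the subsets of $E$ of size $|E|/p$. The subsets with sum $0$ are the affine hyperplanes; let $\mathfrak c$ be the span of their basis vectors. For each $c\ne0$, there are exactly $|E|$ subsets with sum $c$; let $V_c$ be the corresponding span.

The $|E|$ matrix units $E_{a+c,a}$ map any $v\in\mathfrak c$ into $V_c$. Their images form a basis of $V_c$ if $v$ is the sum over a parallel class of hyperplanes transverse to $c$. So the same holds for generic $v\in\mathfrak c$ and all $c \neq 0$, and therefore $G\mathfrak c$ is dense in $\bar V$.

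The differences between the weight of one hyperplane in each parallel class and the weights of the others are linearly independent. So a generic vector of $\mathfrak c$ is conjugate under the diagonal torus to a vector fixed by $E$. By Theorem \ref{t:GL}, the generic stabiliser is $E$. Here $M=\GL(E)$, so Lemma \ref{l:twist} applies.

\smallskip
\noindent\emph{Case 3. Row $9$ with $p\ne3$.} Grade the Lie algebra of $\mathbf H=E_8$ by height, as $\bigoplus\mathfrak h_i$. Let $\rho^\vee$ be the corresponding cocharacter and set $\theta=\rho^\vee(\zeta)$, where $\zeta$ has order $3$. Then $G_{\bar V}=\mathbf H^\theta$ and $\bar V=\bigoplus_{i\equiv1\ (3)}\mathfrak h_i$, with their split structures over $\F_p$.

Let $\eta\in V$ be the sum of the simple root vectors, and let $R$ be the standard maximal unipotent subgroup of $\mathbf H$. By the theory of regular nilpotent elements \cite{Spr,Ken}, $R$ contains the stabiliser of $\eta$ and acts transitively on $\eta+\bigoplus_{i\geqs2}\mathfrak h_i$. By coprime action, $R^\theta$ is transitive on $\eta+\bigoplus_{i\geqs1}\mathfrak h_{3i+1}$.

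No exponent of $E_8$ is divisible by $3$, so $\dim\mathfrak h_{3i}=\dim\mathfrak h_{3i+1}$ for all $i\geqs1$. Hence the stabiliser of $\eta$ in $R^\theta$ is finite. It is normalised, and therefore centralised, by $\rho^\vee(k^\times)$, so it is trivial.

\smallskip
\noindent\emph{Case 4. Row $11$ with $p=2$.} Identify $\bar V$ with the even part of the exterior algebra on $x_0,\ldots,x_7$. The monomial indexed by $I$ has weight $\frac12(\sum_{a\in I}\epsilon_a-\sum_{a\notin I}\epsilon_a)$, and the simple roots are $\epsilon_{a+1}-\epsilon_a$ and $\epsilon_1+\epsilon_0$. Put
\[
w=x_0x_7+x_1x_6+x_2x_5+x_3x_4,\qquad y=x_0x_1x_2x_4,\qquad y'=x_4x_5x_6x_7.
\]
Let $z$ be the sum of the three monomials of degree $6$ omitting the indices $\{0,6\}$, $\{1,5\}$ and $\{2,4\}$. We claim that $v=w+y+y'+z$ has trivial stabiliser in $G$.

View the nine monomials of $v$ as root vectors in $\mathfrak e_8={\rm Lie}(G_{\bar V})\oplus\bar V$. No two are opposite, so $v^{[2]}$ is the sum of their pairwise brackets. A bracket is nonzero when the two index sets differ in six places. There are eight such pairs, and the corresponding sums of weights are exactly the simple roots of $G$. So $v^{[2]}$ is the standard regular nilpotent element.

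An element fixing $v$ therefore lies in the standard maximal unipotent subgroup. It acts as $\exp(\beta)g$, where $g\in\GL_8(k)$ is unitriangular, $\beta=\sum\beta_{ab}x_ax_b$ and $\exp(\beta)=\prod(1+\beta_{ab}x_ax_b)$. Moreover, $g$ commutes with the shift $J:x_a\mapsto x_{a+1}$, so it is a polynomial in $J$.

Comparing terms of degree $2$ gives $gw=w$. The operators $J\otimes1$ and $1\otimes J$ agree on $\sum_ax_a\otimes x_{7-a}$, so this forces $g^2=1$. Thus $g=1+aJ^4+bJ^5+cJ^6+dJ^7$, and $gy'=y'$.

Comparing terms of degree $4$ now gives $gy+y=\beta w$. Every monomial in $\beta w$ contains a pair of indices with sum $7$. So the coefficients in $gy$ of
\[
x_0x_2x_4x_6,\qquad x_0x_4x_5x_6,\qquad x_1x_2x_4x_7,\qquad x_2x_4x_6x_7
\]
all vanish. These coefficients are $b$, $a^2$, $d$ and $c^2+bd$, so $g=1$. Hence $\beta w=0$, which implies that $\beta=tw$ for some $t\in k$.

Finally, $wy=wy'=0$. So in degree $6$ we obtain $3t^2w^{(3)}=0$, where $w^{(3)}\ne0$ is the third divided power of $w$. Therefore $t=0$, and the claim follows.
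\end{proof}

All rows of Table \ref{tab} have now been treated, and Theorem \ref{t:main} follows.

\begin{thebibliography}{99}
\bibitem{Bur} T.C. Burness, \emph{On base sizes for actions of finite classical groups}, J. Lond. Math. Soc. 75 (2007).
\bibitem{BL} T.C. Burness and M. Lee, \emph{On the classification of extremely primitive affine groups}, Israel J. Math. 255 (2023).
\bibitem{FMOW} J.B. Fawcett, J. M\"uller, E.A. O'Brien and R.A. Wilson, \emph{Regular orbits of sporadic simple groups}, J. Algebra 522 (2019).
\bibitem{FOS} J.B. Fawcett, E.A. O'Brien and J. Saxl, \emph{Regular orbits of symmetric and alternating groups}, J. Algebra 458 (2016).
\bibitem{Goo} D.P.M. Goodwin, \emph{Regular orbits of linear groups with an application to the $k(GV)$-problem, 1 and 2}, J. Algebra 227 (2000).
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
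\bibitem{GL} R.M. Guralnick and R. Lawther, \emph{Generic stabilizers in actions of simple algebraic groups}, Mem. Amer. Math. Soc. (2024); arXiv:1904.13375.
\bibitem{GS} R.M. Guralnick and J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra 268 (2003).
\bibitem{HLS} J.I. Hall, M.W. Liebeck and G.M. Seitz, \emph{Generators for finite simple groups, with applications to linear groups}, Quart. J. Math. Oxford 43 (1992).
\bibitem{Ken} S.V. Keny, \emph{Existence of regular nilpotent elements in the Lie algebra of a simple algebraic group in bad characteristics}, J. Algebra 108 (1987).
\bibitem{KP} C. K\"ohler and H. Pahlings, \emph{Regular orbits and the $k(GV)$-problem}, in Groups and computation III, de Gruyter, 2001.
\bibitem{LP} M.J. Larsen and R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011).
\bibitem{LLS} R. Lawther, M.W. Liebeck and G.M. Seitz, \emph{Fixed point ratios in actions of finite exceptional groups of Lie type}, Pacific J. Math. 205 (2002).
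\bibitem{L1} M. Lee, \emph{Regular orbits of quasisimple linear groups I}, arXiv:1911.05785.
\bibitem{L2} M. Lee, \emph{Regular orbits of quasisimple linear groups II}, J. Algebra 586 (2021); arXiv:2006.14954.
\bibitem{LPy} M.W. Liebeck and L. Pyber, \emph{Upper bounds for the number of conjugacy classes of a finite group}, J. Algebra 198 (1997).
\bibitem{LSh} M.W. Liebeck and A. Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. 154 (2001).
\bibitem{Lub} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. 4 (2001).
\bibitem{McL} J. McLaughlin, \emph{Some subgroups of ${\rm SL}_n(\F_2)$}, Illinois J. Math. 13 (1969).
\bibitem{Pre} A.A. Premet, \emph{Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic}, Math. USSR-Sb. 61 (1988).
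\bibitem{Row} P. Rowley, \emph{Finite groups admitting a fixed-point-free automorphism group}, J. Algebra 174 (1995).
\bibitem{Spr} T.A. Springer, \emph{Some arithmetical results on semi-simple Lie algebras}, Publ. Math. IH\'ES 30 (1966).
\bibitem{St} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963).
\end{thebibliography}

\end{document}
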